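\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,dsfont}
\usepackage[margin=2.5cm]{geometry}
\usepackage[unicode,colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Eb{\mathbf{E}}
\def\Pb{\mathbf{P}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Nc{\mathcal{N}}
\def\1{\mathds{1}}
\def\d{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\Re{\mathrm{Re}}
\def\eps{\varepsilon}

\title{A Sharp Threshold for Strong Solutions of Normalized Linear Stochastic Schr\"odinger Equations}
\author{Claude}
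\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how rough the initial state of a continuously observed quantum system may be if its nonlinear stochastic Schr\"odinger equation is to have a strong solution. First, for any Lindblad generator in standard form, we prove strong existence and pathwise uniqueness when the number $N$ of emitted quanta satisfies $\E[N\wedge\lambda]=o(\log\lambda)$ along a sequence $\lambda\to\infty$. Then, we deduce global well-posedness in the energy space $D(C^{1/2})$, and one logarithm beyond it, under the non-explosion conditions of Chebotarev and Fagnola alone. Finally, we show that $o(\log\lambda)$ cannot be replaced by $O(\log\lambda)$ and that the exponent $1/2$ cannot be lowered. In particular, conservativity does not imply the existence of strong solutions.
\end{abstract}

\tableofcontents

\vspace{3mm}
\noindent{\bf Keywords.} Stochastic Schr\"odinger equations, Open quantum systems, Pathwise uniqueness, Innovation problem

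\vspace{3mm}
\noindent{\bf MSC2020.} 60H15, 35Q40, 60G35, 81S22

\section{Introduction}

The state of a quantum system under continuous diffusive measurement is a unit vector $X(t)$ of a Hilbert space $H$. It obeys Belavkin's equation
\begin{equation}\label{eq:SNLS}
\d X=\Big(GX+\sum_{k\ge1}\langle L_k\rangle_XL_kX-\frac12\sum_{k\ge1}\langle L_k\rangle_X^2X\Big)\d t+\sum_{k\ge1}\big(L_kX-\langle L_k\rangle_XX\big)\d W^k,
\end{equation}
where $\langle L_k\rangle_X=\Re\langle X,L_kX\rangle$ and the $W^k$ are independent Brownian motions. The coupling operators $L_k$ are unbounded, and formally $G=-\ii\Hc-\frac12\sum_kL_k^*L_k$, with $\Hc$ the Hamiltonian. Weak solutions, in the probabilistic sense, come from the linear equation
\begin{equation}\label{eq:SSE}
\d u=Gu\,\d t+\sum_{k\ge1}L_ku\,\d B^k
\end{equation}
by normalizing $u$ and changing the probability. The process $B$ is then the record of the measurement and $W$ is its innovation process. To obtain a strong solution one must recover $B$ from $W$. This is the quantum form of the innovation problem of filtering theory \cite{AM}.

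Weak solutions were studied in \cite{BH,Hol}. Their existence and uniqueness in law for regular data were proved in \cite{MR,FM}, with the help of a reference operator $C$ of the kind introduced by Chebotarev and Fagnola \cite{CF} to exclude explosion. Strong solutions with unbounded couplings were obtained in \cite{GG} for two models with a self-adjoint coupling, and by Kolokoltsov \cite{Kol} for finitely many closed couplings and regular data. The closest work to ours, and the most general that we know, is that of H\'erouard \cite[Theorem 2.6]{Her}. He proves strong well-posedness for data in the energy space $V=D(C^{1/2})$. He adds two hypotheses to the non-explosion condition:
\begin{equation}\label{eq:extra}
G\text{ is bounded from }V\text{ to }V^*,\qquad \sum_{k\ge1}|L_k^*x|^2\le K|x|_V^2\quad(x\in V).
\end{equation}
The second one excludes non-closable couplings. It also excludes a Bose field with uniform losses.

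We remove both hypotheses. It is then natural to expect that $C$ can be removed too, and that \eqref{eq:SNLS} has a strong solution whenever there is no explosion. We show that this is false, and we locate the threshold. Let $N$ be the number of quanta that a photon counter would register during $[0,T]$. Its law depends only on $G$, the $L_k$ and the initial state. Strong well-posedness holds if
\[
\liminf_{\lambda\to\infty}\frac{\E[N\wedge\lambda]}{\log\lambda}=0,
\]
and it can fail when this ratio is bounded. Data of finite energy have $\E N<\infty$. When $\E N=\infty$ the coefficients of \eqref{eq:SNLS} need not be defined. Solutions are then understood through \eqref{eq:SSE}, and we show that they extend the usual ones by continuity. A second counterexample shows that the exponent $1/2$ in \cite{Her} is optimal, even under \eqref{eq:extra}.

The positive result rests on two observations. In the equation for the distance between two solutions, the term that seems to require $L_k^*$ has a favorable sign. Moreover, this sign survives when $L_k$ is replaced by $rL_k$ with $r<1$, which regularizes every initial state. We keep from \cite{Her} the use of an exponential weight followed by the Yamada--Watanabe theorem. Playing a logarithmic divergence against a polynomially small error is a familiar idea for rough flows \cite{CDL}. The counterexamples use the mechanism of Tsirelson's equation \cite{Tsi,YY}.

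\section{Preliminaries and main results}

Fix $T>0$. The space $H$ is complex and separable, and $(x,y):=\Re\langle x,y\rangle$. The norms of $H$, $l^2$ and $l^2(H)$ are all written $|\cdot|$. We put $C_TA=C([0,T],A)$ and $L^p_TA=L^p(0,T;A)$. We write $Lx=(L_kx)_k$ and $(y,Lx)=((y,L_kx))_k$, and a dot denotes summation over $k$. A stochastic basis $(\Omega,\Fc,(\Fc_t),\Pb)$ satisfies the usual conditions. It carries a sequence $W$ of independent $(\Fc_t)$-Brownian motions and an $\Fc_0$-measurable unit vector $X_0$.

Our standing hypothesis is the standard form of Davies \cite{Dav}, which is condition A of \cite{CF}.

\begin{assumption}\label{a:std}
The operator $G$ generates a strongly continuous contraction semigroup $(P_t)$ on $H$. The map $L:D(G)\to l^2(H)$ is linear, and
\begin{equation}\label{eq:diss}
2(x,Gx)+|Lx|^2=0,\qquad x\in D(G).
\end{equation}
\end{assumption}

Let $J_n=n(n-G)^{-1}$. The operators $GJ_n$ and $LJ_n$ are bounded. Let $f$ and $g$ be progressively measurable, with paths in $L^1_TH$ and $L^2_Tl^2(H)$. We write
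\begin{equation}\label{eq:mild}
\d z=(Gz+f)\d t+g\cdot\d W
\end{equation}
if $z$ is adapted, has paths in $C_TH$, and $\d J_1z=(GJ_1z+J_1f)\d t+J_1g\cdot\d W$. This is equivalent to the mild formulation. For a continuous adapted process $z$ we set
\begin{equation}\label{eq:defL}
Lz:=\lim_{n\to\infty}LJ_nz\quad\text{in }L^2_Tl^2(H),\text{ in probability},
\end{equation}
whenever the limit exists. Such extensions are customary for admissible observation operators \cite{Wei}. The limit exists for every process of the form \eqref{eq:mild}, by Lemma \ref{lem:ito}. A \emph{regular solution} of \eqref{eq:SNLS} is a process $X$ with $X(0)=X_0$ such that $LX$ exists and \eqref{eq:SNLS} holds in the sense of \eqref{eq:mild}.

We study the linear equation on the canonical space of the pair $(X_0,B)$. It is equipped with the probability $\P$ under which $X_0$ has its given law and $B$ is an independent sequence of Brownian motions. Define
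\begin{equation}\label{eq:iter}
u_0(t)=P_tX_0,\qquad u_{n+1}(t)=\int_0^tP_{t-s}Lu_n(s)\cdot\d B(s),
\end{equation}
and, for $\lambda\in\mathbb N\cup\{\infty\}$,
\[
q_n=\E\int_0^T|Lu_n|^2\d t,\qquad \Nc(\lambda)=\sum_{0\le n<\lambda}q_n .
\]
We will see that $1\ge q_0\ge q_1\ge\cdots$. In Davies' theory, $q_n$ is the probability that $N>n$, so $\Nc(\lambda)$ is the mean of $N\wedge\lambda$. We call $X_0$ \emph{non-explosive} if $q_n\to0$. The next theorem is a version, under Assumption \ref{a:std} only, of the construction in \cite{Hol}.

\begin{theorem}\label{thm:lin}
Let Assumption \ref{a:std} hold and let $X_0$ be non-explosive. Then $u(t)=\sum_nu_n(t)$ converges in $L^2(\P;H)$ and has a version with paths in $C_TH$. The process $Z=|u|^2$ is a martingale, so that $\d Z=\zeta\cdot\d B$ for a predictable $\zeta$ with paths in $L^2_Tl^2$.
\end{theorem}

Let $\Q=Z(T)\P$. Under $\Q$ we have $\inf_tZ(t)>0$ almost surely, and we define
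\begin{equation}\label{eq:functionals}
\mathsf X=\frac{u}{|u|},\qquad a=\frac{\zeta}{2Z},\qquad w=B-2\int_0^\cdot a\,\d t .
\end{equation}
These are functionals of $(X_0,B)$, taken to be $0$ when $\inf_tZ(t)=0$. If $u$ solves \eqref{eq:SSE} in the sense of \eqref{eq:mild}, then $a_k=\langle L_k\rangle_{\mathsf X}$.

\begin{definition}
Let $X_0$ be non-explosive. A \emph{generalized solution} of \eqref{eq:SNLS} on a stochastic basis is a pair $(X,B)$ of continuous adapted processes such that $(X_0,B)$ has law $\Q$, $X=\mathsf X(X_0,B)$ and $W=w(X_0,B)$.
\end{definition}

Here is the main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{a:std} hold, and fix a stochastic basis.
\begin{enumerate}
\item Equation \eqref{eq:SNLS} has at most one regular solution, and such a solution has unit norm.
\item If
\begin{equation}\label{eq:cond}
\liminf_{\lambda\to\infty}\frac{\Nc(\lambda)}{\log\lambda}=0,
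\end{equation}
then $X_0$ is non-explosive and there is exactly one generalized solution $(X,B)$. It is adapted to the completed filtration of $(X_0,W)$.
\item If $\Nc(\infty)<\infty$, then $X$ is a regular solution and $\Eb\int_0^T|LX|^2\d t\le\Nc(\infty)$.
\item Suppose that $X_0=x$ is deterministic and satisfies \eqref{eq:cond}. Let $(X^j,B^j)$ be generalized solutions driven by $W$ and starting from non-explosive unit vectors $x_j\to x$. Then $X^j\to X$ in $C_TH$, in probability.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:cond} can be checked with a reference operator. Given a self-adjoint $C\ge I$, let $V=D(C^{1/2})$ and $(x,y)_V=(C^{1/2}x,C^{1/2}y)$. We use $|\cdot|_V$ for the norm of $l^2(V)$ as well.

\begin{assumption}\label{a:ref}
There is a self-adjoint operator $C\ge I$ such that:
\begin{enumerate}
\item $(P_t)$ restricts to a strongly continuous semigroup on $V$, whose generator has domain $D_V$.
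\item $L$ agrees on $V\cap D(G)$ with a bounded operator from $V$ to $l^2(H)$, still written $L$.
\item For some $K_C\ge0$ and all $x\in D_V$,
\begin{equation}\label{eq:CF}
2(x,Gx)_V+|Lx|_V^2\le K_C|x|_V^2 .
\end{equation}
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:energy}
Under Assumptions \ref{a:std} and \ref{a:ref}, every $X_0$ is non-explosive, and the following holds on any stochastic basis.
\begin{enumerate}
\item If $X_0\in V$ almost surely, then \eqref{eq:SNLS} has a unique regular solution. It is the first component of a generalized solution, its paths lie in $L^2_TV$, and $\Eb|X(t)|_V^2\le e^{K_Ct}\Eb|X_0|_V^2$.
\item There is a constant $K$ such that $\Nc(\lambda)\le K\,\Eb(X_0,(C\wedge\lambda)X_0)$ for all $X_0$ and $\lambda$. In particular, \eqref{eq:cond} holds if
\begin{equation}\label{eq:logdata}
\Eb\Big|\Big(\frac{C}{\log(e+C)}\Big)^{1/2}X_0\Big|^2<\infty .
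\end{equation}
\end{enumerate}
\end{theorem}

Appendix \ref{app:hyp} shows that Assumptions \ref{a:std} and \ref{a:ref} follow from the hypotheses of \cite[Theorem 4.3]{CF}, and also from \cite[Assumption 2.2]{Her}. Thus the first point contains \cite[Theorem 2.6]{Her}. Our last result gives the limits of the two previous theorems.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $p>2$. There are a system with one coupling operator satisfying Assumptions \ref{a:std} and \ref{a:ref}, and a deterministic $X_0$ with
\[
\Nc(\lambda)=O(\log\lambda),\qquad (X_0,(C\wedge\lambda)X_0)=O(\log^p\lambda),
\]
for which no generalized solution is adapted to the filtration of $W$, and some stochastic basis carries two different generalized solutions.
\item There are operators $\Hc$, $L$, $C$ satisfying \cite[Assumptions 2.2 and 2.5]{Her}, hence \eqref{eq:extra}, and a deterministic $X_0\in\bigcap_{s<1/2}D(C^s)$ with the following property. Consider the adapted processes with paths in $C_TH$ that start from $X_0$ and, for every $\eps>0$, lie in $L^2(\eps,T;V)$ and solve \eqref{eq:SNLS} on $[\eps,T]$. None of them is adapted to the filtration of $W$. Some stochastic basis carries two different ones, both with paths in $C_TD(C^s)$ for all $s<1/2$.
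\end{enumerate}
\end{theorem}

So the rate in \eqref{eq:cond} is optimal. On the scale of a reference operator, the critical exponent is $1/2$ and the possible gain is logarithmic. We do not determine the best power of the logarithm in \eqref{eq:logdata}; by the results above it lies between $1$ and $2$.

As an example, let $H$ be the bosonic Fock space over $l^2$, let the $L_k$ be the annihilation operators, and let $\Hc$ be any self-adjoint operator commuting with the number operator $\hat N$. Take $G=-\ii\Hc-\hat N/2$ and $C=1+\hat N$. The left side of \eqref{eq:CF} equals $-(x,\hat Nx)$, so Theorem \ref{thm:energy} applies. Here $\sum_k|L_k^*x|^2=\infty$ for all $x\ne0$, so no reference operator satisfies \eqref{eq:extra}. Non-closable couplings, such as the boundary value in \cite[Section 5.2]{CF}, are allowed as well.

The four theorems are proved in Sections \ref{sec:lin} to \ref{sec:sharp}. Appendix \ref{app:tools} collects the probabilistic tools.

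\textit{Convention:} $K$ denotes a constant that may change from line to line.

\section{Proof of Theorem \ref{thm:lin}}\label{sec:lin}

\subsection{The approximation scheme}

Let $s\le T$ and let $y\in L^2(\P;H)$ be $\Fc_s$-measurable. Denote by $y_n$ the iterates \eqref{eq:iter} started from $y$ at time $s$. Put $p_n(y)=\E|y_n(T)|^2$ and $q_n(y)=\E\int_s^T|Ly_n|^2\d t$. The energy identity \eqref{eq:energyid} gives
\begin{equation}\label{eq:pq}
p_0(y)+q_0(y)=\E|y|^2,\qquad p_{n+1}(y)+q_{n+1}(y)=q_n(y).
\end{equation}
By induction, $y_n(t)$ belongs to the $n$-th Wiener chaos of the increments of $B$ after $s$, with $\Fc_s$-measurable kernels. So does $LJ_my_n(t)$, and hence $Ly_n(t)$ for almost every $t$. Terms with different $n$ are therefore orthogonal.

For $0<r<1$, Lemma \ref{lem:ito} shows that $z=\sum_nr^ny_n$ solves
\begin{equation}\label{eq:damped}
\d z=Gz\,\d t+rLz\cdot\d B,\qquad z(s)=y,
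\end{equation}
with $Lz=\sum_nr^nLy_n$. By orthogonality, the same is true for $r=1$ if $\sum_nq_n(y)<\infty$. Any solution of \eqref{eq:damped} satisfies
\begin{equation}\label{eq:dampednorm}
\d|z|^2=-(1-r^2)|Lz|^2\d t+2r(z,Lz)\cdot\d B .
\end{equation}
Hence $|z|^2$ is a supermartingale, and the solution is unique by linearity. Let $U^ry=z(T)$. By \eqref{eq:pq}, the loss of mass is
\[
\ell_r(y):=\E|y|^2-\E|U^ry|^2=\sum_n(1-r^{2n})p_n(y)+\lim_nq_n(y).
\]
It is a non-negative quadratic form in $y$ and is non-increasing in $r$. For $r\le r'<1$,
\begin{equation}\label{eq:Urr}
\E|U^{r'}y-U^ry|^2=\sum_n(r'^n-r^n)^2p_n(y)\le\ell_r(y).
\end{equation}
These properties of $U^r$ and $\ell_r$ persist when $s$ is replaced by a stopping time $\tau$ with finitely many values: apply them to each $y\1_{\{\tau=s\}}$ and add.

From now on $u^r=\sum_nr^nu_n$ and $\ell(r)=\ell_r(X_0)$. Since $X_0$ is non-explosive, $\ell(r)\to0$ as $r\to1$. If $r^2=1-1/\lambda$, the weights $r^{2n}\le1$ add up to $\lambda$. As $(q_n)$ is non-increasing, \eqref{eq:energyid} gives
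\begin{equation}\label{eq:est1}
\lambda\,\ell(r)=\E\int_0^T|Lu^r|^2\d t=\sum_nr^{2n}q_n\le\Nc(\lambda).
\end{equation}

\subsection{Passage to the limit}

By \eqref{eq:pq} with $t$ in place of $T$, we have $\sum_n\E|u_n(t)|^2\le1$. So $u(t)$ is well defined and $u^r(t)\to u(t)$ in $L^2$.

Let $r\le r'<1$, let $\tau\le T$ be a stopping time with finitely many values, and put $y=u^r(\tau)$, $y'=u^{r'}(\tau)$. By uniqueness, $U^ry=u^r(T)$ and $U^{r'}y'=u^{r'}(T)$. The supermartingale property gives $\ell_{r'}(y)\le\ell_r(y)\le\ell(r)$ and $\ell_{r'}(y')\le\ell(r')\le\ell(r)$. Using \eqref{eq:Urr} at times $0$ and $\tau$, we get
\[
\E|y'-y|^2=\ell_{r'}(y'-y)+\E\big|u^{r'}(T)-u^r(T)+U^ry-U^{r'}y\big|^2\le8\ell(r).
\]
Take for $\tau$ the first point of a finite grid at which $|u^{r'}-u^r|>\eta$, and refine the grid. It follows that $u^r$ is Cauchy in probability in $C_TH$. Hence $u$ has a continuous version, and
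\begin{equation}\label{eq:est2}
\P\big(|u-u^r|_{C_TH}>\eta\big)\le8\ell(r)/\eta^2 .
\end{equation}

By \eqref{eq:dampednorm} and Lemma \ref{lem:ito}, $M^r=|u^r|^2+(1-r^2)\int_0^\cdot|Lu^r|^2\d t$ is a martingale. The last term has mean at most $\ell(r)$, so $M^r(t)\to Z(t)$ in $L^1$ and $Z$ is a martingale. The martingale representation theorem gives $\zeta$. This proves Theorem \ref{thm:lin}.

We record one more estimate. By \eqref{eq:Urr}, $\E|Z(T)-M^r(T)|\le2\sqrt{\ell(r)}+\ell(r)\le3\sqrt{\ell(r)}$. Lemma \ref{lem:tools}(1) then gives
\begin{equation}\label{eq:est3}
\P\big(|\zeta-2r(u^r,Lu^r)|_{L^2_Tl^2}>\eta\big)\le6\sqrt{\ell(r)}/\eta .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A stability estimate}

Let $0<r\le1$, and suppose that $\d z=Gz\,\d t+rLz\cdot(\d W+2a\,\d t)$ for a process $a$ with paths in $L^2_Tl^2$. As long as $z\ne0$, put
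\[
Y=z/|z|,\qquad b=r(Y,LY),\qquad\theta=2(a-b).
\]
Lemma \ref{lem:ito} and It\^o's formula give
\[
\d|z|^{-1}=|z|^{-1}\Big[\Big(\frac{1-r^2}2|LY|^2-\frac12|b|^2\Big)\d t-b\cdot(\d W+\theta\,\d t)\Big].
\]
The product rule applied to $|z|^{-1}J_1z$ then yields
\begin{equation}\label{eq:Y}
\d Y=\Big(GY+rb\cdot LY-\frac12|b|^2Y+\frac{1-r^2}2|LY|^2Y\Big)\d t+(rLY-bY)\cdot(\d W+\theta\,\d t).
\end{equation}
For $r=1$ and $\theta=0$, this is \eqref{eq:SNLS}.

\begin{lemma}\label{lem:stab}
Let $(Y,b,\theta)$ and $(Y',b',\theta')$ satisfy \eqref{eq:Y} up to a stopping time $\tau\le T$, with $|Y|=|Y'|=1$, $b=r(Y,LY)$, $b'=r(Y',LY')$ and $Y(0)=Y'(0)$. Put
\[
S=|LY|^2+|LY'|^2,\quad\Theta=|\theta|^2+|\theta'|^2,\quad\Gamma(t)=|Y(t)-Y'(t)|^2+\frac12\int_0^t|b-b'|^2\d s .
\]
Then, for all $R,\eta,\eps>0$,
\[
\Pb\Big(\sup_{t\le\tau}\Gamma(t)\ge\eps\Big)\le\Pb\Big(\int_0^\tau S\,\d t\ge R\Big)+\Pb\Big(\int_0^\tau\Theta\,\d t\ge\eta\Big)+\frac{e^{6R}\eta}{\eps}.
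\]
\end{lemma}

\begin{proof}
Let $h=Y-Y'$, $\Delta=b-b'$ and $\rho=(Y,Y')=1-\frac12|h|^2$. Define
\[
c=r(LY,Y')-r(Y,LY'),\qquad \kappa=r(h,LY+LY').
\]
By \eqref{eq:ito}, the drift of $\rho$ is
\[
\frac{1-r^2}2\big(S\rho-2(LY,LY')\big)+\Delta\cdot c-\frac\rho2|\Delta|^2+I,
\]
where $I=\theta\cdot(rLY-bY,Y')+\theta'\cdot(Y,rLY'-b'Y')$. We have $S\rho-2(LY,LY')=|Lh|^2-\frac12S|h|^2$. We also have
\[
c-\Delta=r(LY,Y'-Y)+r(Y'-Y,LY')=-\kappa .
\]
Hence the drift of $|h|^2=2-2\rho$ equals
\begin{equation}\label{eq:key}
-(1-r^2)\Big(|Lh|^2-\frac12S|h|^2\Big)-(2-\rho)|\Delta|^2+2\Delta\cdot\kappa-2I .
\end{equation}
Bounding $\Delta$ by $|h|$ would require the adjoints. This is not needed, because $2-\rho\ge1$.

By the Cauchy--Schwarz inequality, $|\kappa|^2\le2S|h|^2$, so $2\Delta\cdot\kappa\le\frac12|\Delta|^2+4S|h|^2$. Next, $rL_kY-b_kY$ is orthogonal to $Y$ and has norm at most $|L_kY|$, and likewise for $Y'$. Thus
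\[
2|I|\le2|h|\big(|\theta||LY|+|\theta'||LY'|\big)\le S|h|^2+\Theta .
\]
Altogether, the drift of $\Gamma$ is at most $6S\Gamma+\Theta$. Therefore
\[
e^{-6\int_0^tS\,\d s}\,\Gamma(t)\le\int_0^t\Theta\,\d s+M(t),\qquad t\le\tau,
\]
for a local martingale $M$ starting from $0$. Let $\tau'$ be the first time at which $\int S$ reaches $R$, $\int\Theta$ reaches $\eta$, $\Gamma$ reaches $\eps$, or $t=\tau$. Up to $\tau'$ we have $M\ge-\eta$, so $\Eb M(\tau')\le0$ and $\Eb\Gamma(\tau')\le e^{6R}\eta$. Markov's inequality ends the proof.
\end{proof}

\subsection{Uniqueness}

If $X$ is a regular solution, \eqref{eq:ito} gives $\d(1-|X|^2)=-2(1-|X|^2)(X,LX)\cdot\d W$. Hence $|X|=1$. Given two regular solutions, apply Lemma \ref{lem:stab} with $r=1$ and $\Theta=0$, and let $\eta\to0$, then $R\to\infty$. This proves the first point.

Now assume \eqref{eq:cond}. Since $\lambda q_\lambda\le\Nc(\lambda)$, the initial state is non-explosive. Let $\lambda\to\infty$ along a sequence for which $\Nc(\lambda)=o(\log\lambda)$, and let $r^2=1-1/\lambda$. We write $\xi_\lambda=O_P(c_\lambda)$ if $\limsup_\lambda\Pb(\xi_\lambda>Mc_\lambda)\to0$ as $M\to\infty$.

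Let $(X,B)$ be a generalized solution, and evaluate $u$, $u^r$, $\zeta$, $a$ at $(X_0,B)$. The law of this pair is $\Q\ll\P$, and $B=W+2\int a\,\d t$. Stochastic integrals and \eqref{eq:defL} are limits in probability, so \eqref{eq:damped} becomes
\[
\d u^r=Gu^r\d t+rLu^r\cdot(\d W+2a\,\d t).
\]
Boundedness in probability also passes from $\P$ to $\Q$. Hence \eqref{eq:est1}, \eqref{eq:est2} and \eqref{eq:est3} give
\[
\int_0^T|Lu^r|^2\d t=O_P(\Nc(\lambda)),\qquad|u-u^r|^2_{C_TH}+|\zeta-2r(u^r,Lu^r)|^2_{L^2_Tl^2}=O_P\Big(\frac{\Nc(\lambda)}\lambda\Big).
\]
As $\inf_t|u|>0$, we have $\inf_t|u^r|>\frac12\inf_t|u|>1/\lambda$ with probability tending to one. The process $Y=u^r/|u^r|$ satisfies \eqref{eq:Y} until $|u^r|$ reaches $1/\lambda$, with
\[
\theta=2(a-b)=\frac{\zeta-2r(u^r,Lu^r)}{|u^r|^2}+\zeta\Big(\frac1{|u|^2}-\frac1{|u^r|^2}\Big).
\]
Consequently
\begin{equation}\label{eq:OP}
\int_0^T|LY|^2\d t=O_P(\Nc(\lambda)),\qquad\int_0^T|\theta|^2\d t=O_P\Big(\frac{\Nc(\lambda)}{\lambda}\Big).
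\end{equation}

Do the same for a second generalized solution $(X',B')$. Let $\tau$ be the first time at which one of the two copies of $|u^r|$ reaches $1/\lambda$, or $T$ if there is none. Apply Lemma \ref{lem:stab} with
\[
R=\tfrac1{24}\log\lambda,\qquad\eta=\lambda^{-1/2}.
\]
Then $e^{6R}\eta=\lambda^{-1/4}$, and the two probabilities on the right tend to $0$ by \eqref{eq:OP}. So $b-b'\to0$ in $L^2_Tl^2$, in probability. By \eqref{eq:OP} we also have $b\to a$ and $b'\to a'$. Hence $a=a'$, which gives $B=B'$ and $X=X'$.

\subsection{Existence}

By Girsanov's theorem for absolutely continuous measures \cite{Len}, $w$ is a sequence of independent Brownian motions under $\Q$. Moreover $\Q=\P$ on $\Fc_0$. So $(\mathsf X,B)$ is a generalized solution on the canonical space, driven by $w$. This holds for every non-explosive $X_0$. Under \eqref{eq:cond}, uniqueness and Lemma \ref{lem:tools}(3) give $B=\Phi(X_0,w)$, $\Q$-almost surely. On any stochastic basis, $B=\Phi(X_0,W)$ then defines an adapted generalized solution. This proves the second point.

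If $\Nc(\infty)<\infty$, then $u$ solves \eqref{eq:damped} with $r=1$, and $\zeta=2(u,Lu)$. So \eqref{eq:Y} holds for $X$ with $r=1$ and $\theta=0$. Since $Z$ is the density process of $\Q$,
\[
\Eb\int_0^T|LX|^2\d t=\E\int_0^T|Lu|^2\1_{\{Z>0\}}\d t\le\Nc(\infty).
\]
This proves the third point.

\subsection{Dependence on the initial state}

We show the initial state as a superscript. Let $x$ and $y$ be non-explosive unit vectors. Each $\sqrt{q_n}$ is a seminorm, so $q_n(x-y)\to0$, and $|u^x-u^y|^2$ is a martingale by Theorem \ref{thm:lin}. Thus $u^y\to u^x$ in $C_TH$, in $\P$-probability, as $y\to x$. Also $\E|Z^y(T)-Z^x(T)|\le2|y-x|$, so $\zeta^y\to\zeta^x$ in $L^2_Tl^2$ by Lemma \ref{lem:tools}(1). It follows that
\begin{equation}\label{eq:TV}
\Q^y\to\Q^x\text{ in total variation},\qquad(\mathsf X^y-\mathsf X^x,\,w^y-w^x)\to0,
\end{equation}
where the second limit is uniform in time and holds in $\Q^x$-probability, hence also in $\Q^y$-probability.

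Suppose now that $x$ satisfies \eqref{eq:cond}. Then $\mathsf X^x=\Xi(w^x)$, $\Q^x$-almost surely, for a Borel map $\Xi$, and $X=\Xi(W)$. Put $W_j=w^x(B^j)$ and recall that $W=w^{x_j}(B^j)$. By \eqref{eq:TV}, $W_j\to W$ and $X^j-\Xi(W_j)\to0$ in probability, and the law of $W_j$ tends to Wiener measure in total variation. By Lusin's theorem, $\Xi$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to one. Hence $\Xi(W_j)\to\Xi(W)$ in probability. This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:energy}}\label{sec:energy}

Given the first two points of Assumption \ref{a:ref}, inequality \eqref{eq:CF} is equivalent to
\begin{equation}\label{eq:CFint}
e^{-K_Ct}|P_tx|_V^2+\int_0^te^{-K_Cs}|LP_sx|_V^2\d s\le|x|_V^2,\qquad x\in V,\ t\ge0 .
\end{equation}
In one direction, integrate along $P_sx$ for $x\in D_V$ and use the density of $D_V$. In the other, differentiate at $t=0$. Both limits use the lower semicontinuity of $|\cdot|_V$ on $l^2(H)$. Note also that $J_n\to I$ strongly on $V$. So for processes in $L^2_TV$, definition \eqref{eq:defL} agrees with the pointwise action of $L$.

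Let $X_0\in L^2(\P;V)$, not necessarily of unit norm, and put
\[
v_n(t)=e^{-K_Ct}\E|u_n(t)|_V^2,\qquad m_n(t)=\int_0^te^{-K_Cs}\E|Lu_n(s)|_V^2\d s .
\]
By \eqref{eq:CFint}, $v_0+m_0\le\E|X_0|_V^2$. If $m_n(T)<\infty$, the integral in \eqref{eq:iter} converges in $V$, and $L$ can be moved inside it. It\^o's isometry, Fubini's theorem and \eqref{eq:CFint} for $x=L_ku_n(s)$ then give $v_{n+1}+m_{n+1}\le m_n$. Summing, we get
\begin{equation}\label{eq:Vbound}
\E|u(t)|_V^2=\sum_n\E|u_n(t)|_V^2\le e^{K_Ct}\E|X_0|_V^2,\qquad\text{and so}\qquad\Nc(\infty)\le K\E|X_0|_V^2 .
\end{equation}
When $\Eb|X_0|_V^2<\infty$, the first point follows from Theorem \ref{thm:main} and $\Eb|X(t)|_V^2\le\E|u(t)|_V^2$. In general, apply this conditionally on each of the $\Fc_0$-measurable events $\{m\le|X_0|_V<m+1\}$.

For the second point, $\Nc(\lambda)$ is a non-negative quadratic form in $X_0$. It is bounded by $K\E|X_0|_V^2$, and by $\lambda\E|X_0|^2$ because of \eqref{eq:pq}. Splitting $X_0=\1_{\{C\le\lambda\}}X_0+\1_{\{C>\lambda\}}X_0$ gives the stated bound. By dominated convergence $\Nc(\lambda)/\lambda\to0$, so every $X_0$ is non-explosive. Finally, for $c\ge1$ and $\lambda\ge3$,
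\[
\frac{c\wedge\lambda}{\log\lambda}\le\frac{2c}{\log(e+c)},
\]
and the left side tends to $0$ as $\lambda\to\infty$. So \eqref{eq:logdata} implies \eqref{eq:cond}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{A criterion for loss of information}

Tsirelson's drift is built from the fractional part, which is too irregular for our purpose. We use the tent map $F(x)=2\,\mathrm{dist}(x,\Z)$. It takes values in $[0,1]$, is $2$-Lipschitz, and induces a map of $\R/\Z$ that preserves Lebesgue measure.

\begin{lemma}\label{lem:tsi}
Let $B=W+2\int_0^\cdot a\,\d t$, where $a$ is progressively measurable with paths in $L^2_Tl^2$. Let $g_k\in L^2([0,T]\times\mathbb N)$ be deterministic and supported in disjoint sets $E_k$, with $\|g_k\|\to\infty$. Put $\vartheta_k=\int_0^Tg_k\cdot\d B$ and $\omega_k=\int_0^Tg_k\cdot\d W$. Suppose that, almost surely,
\begin{equation}\label{eq:rec}
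\vartheta_k=\omega_k+F(\vartheta_{k+1})+\eps_k,\qquad\sum_k2^k|\eps_k|<\infty .
\end{equation}
Then $B$ is not almost surely equal to a measurable function of $W$.
\end{lemma}

\begin{proof}
The random maps $T_k=\omega_k+F$ of $\R/\Z$ are $2$-Lipschitz and preserve Lebesgue measure. For $n\ge m$, let $y_n=T_m\circ\dots\circ T_n(\vartheta_{n+1})$. The distance from $y_n$ to $\vartheta_m$ in $\R/\Z$ is at most $\sum_{k\ge m}2^{k-m}|\eps_k|$. So we can fix $m$ such that
\begin{equation}\label{eq:close}
\big|\Eb\,e^{2\pi\ii(y_n-\vartheta_m)}\big|\ge\tfrac12\qquad\text{for all }n\ge m .
\end{equation}

View $W$ as a white noise on $[0,T]\times\mathbb N$, and let $\Gc_n$ be generated by its restriction to the complement of $\bigcup_{k>n}E_k$. These $\sigma$-fields increase to $\sigma(W)$, and $T_m,\dots,T_n$ are $\Gc_n$-measurable. The noise $\tilde W=W+2\int a\1_{E_{n+1}}\d t$ agrees with $W$ outside $E_{n+1}$, and $\vartheta_{n+1}=\int g_{n+1}\cdot\d\tilde W$. Since the $E_k$ are disjoint, $\int_{E_{n+1}}a^2\to0$ almost surely. By Lemma \ref{lem:tools}(2), the law of $\tilde W$ tends to Wiener measure in total variation.

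A Gaussian law of large variance, taken modulo $1$, is close to uniform in total variation. So, up to an error $o(1)$ in total variation, $\vartheta_{n+1}$ is uniform on $\R/\Z$ and independent of $\Gc_n$. The same is then true of $y_n$. Therefore $\Eb[\chi e^{2\pi\ii y_n}]\to0$ for every bounded $\Gc_j$-measurable $\chi$, and by density for every bounded $\sigma(W)$-measurable $\chi$. By \eqref{eq:close}, $\chi=e^{-2\pi\ii\vartheta_m}$ is not of this kind.
\end{proof}

The law of $(B,W)$ is the same for all generalized solutions. When Lemma \ref{lem:tsi} applies, none of them is adapted to the filtration of $W$, and Lemma \ref{lem:tools}(3) gives two different ones on a common basis.

\subsection{The first example}

\paragraph{The system.} Let $H$ be the $L^2$ space of one-dimensional Wiener measure on $[0,\infty)$. By the chaos expansion, $x\in H$ is a sequence of kernels $x_n\in L^2(\{0<s_1<\dots<s_n\})$. Define
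\[
(P_tx)_n(s)=x_n(t+s_1,\dots,t+s_n),\qquad\hat x(t)_n(s)=x_{n+1}(t,t+s_1,\dots,t+s_n).
\]
The map $x\mapsto(x_0,\hat x)$ is unitary onto $\mathbb C\oplus L^2(\R_+;H)$. In this picture $P_t$ fixes $x_0$ and shifts $\hat x$ to the left. Thus $D(G)=\{x:\hat x\in H^1(\R_+;H)\}$, and Assumption \ref{a:std} holds with the single coupling $Lx=\hat x(0)$. Moreover
\begin{equation}\label{eq:shift}
|P_tx|^2+\int_0^t|\hat x(\tau)|^2\d\tau=|x|^2 .
\end{equation}
For $X_0=x$, induction in \eqref{eq:iter} shows that the $m$-th kernel of $u_n(t)$ is
\[
\int_{0<t_1<\dots<t_n<t}x_{n+m}(t_1,\dots,t_n,t+s_1,\dots,t+s_m)\,\d B(t_1)\cdots\d B(t_n).
\]
Suppose that $X_0=\Psi$ depends only on the path up to time $T$. Then $u_n(T)$ is the $n$-th chaos component of $\Psi(B)$ times the constant function $1\in H$. Hence, with $\hat N$ the number operator,
\begin{equation}\label{eq:universal}
Z(T)=|\Psi(B)|^2,\qquad\Nc(\lambda)=(\Psi,(\hat N\wedge\lambda)\Psi).
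\end{equation}

Let $\nabla$ be the Malliavin derivative, so that $|\hat N^{1/2}x|^2=\int_0^\infty|\nabla_sx|^2\d s$ (see \cite[Section 1.2]{Nua}). Fix $\sigma\in(\frac12,1)$ with $1+4\sigma^2\le p$. Let $C$ be the operator of the closed form
\[
|x|_V^2=|x|^2+\int_0^\infty|\nabla_sx|^2\d s+\int_0^\infty\!\!\int_0^\infty\frac{|\nabla_sx-\nabla_{s'}x|^2}{|s-s'|^{1+2\sigma}}\d s\,\d s'=|x|^2+\|\nabla x\|^2_{H^\sigma(\R_+;H)} .
\]
On kernels, $\nabla_s$ inserts the point $s$. This gives
\[
\nabla_sP_t=P_t\nabla_{s+t},\qquad\hat x(t)=P_t\nabla_tx,\qquad\nabla_s\hat x(t)=\widehat{\nabla_{s+t}x}(t).
\]
By the first identity, $(P_t)$ is strongly continuous on $V$. By the second, $Lx=\nabla_0x$ on $V\cap D(G)$; this operator is bounded on $V$ because $\sigma>\frac12$, and $LP_tx=\hat x(t)$. Now apply \eqref{eq:shift} to $x$, to $\nabla_sx$ and to $\nabla_sx-\nabla_{s'}x$, and integrate in $s$ and $s'$. With the first and third identities, this gives \eqref{eq:CFint} with $K_C=0$. So Assumption \ref{a:ref} holds.

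\paragraph{The initial state.} Cut $(0,T]$ into intervals $I_1,I_2,\dots$, ordered from right to left, with lengths proportional to $k^{-2\sigma}$. Let $e_k\in C_c^\infty(I_k)$ be rescaled copies of one real function, with unit $L^2$ norm. Put
\[
\xi_k=\int e_k\,\d B,\qquad m_k=2^{-k}F(2^{k+1}\xi_{k+1}),\qquad\Psi_n=\exp\sum_{k=1}^n\Big(\frac{m_k\xi_k}2-\frac{m_k^2}4\Big),
\]
and let $X_0=\Psi:=\Psi_\infty$. The process $\beta=\sum_km_ke_k$ is adapted, $\int\beta^2\d t\le1$, and $\Psi^2$ is the stochastic exponential of $\int\beta\,\d B$. So $|\Psi|=|\Psi_n|=1$, and \eqref{eq:universal} gives $2a=\beta$. Therefore every generalized solution satisfies \eqref{eq:rec} with $g_k=2^ke_k$ and $\eps_k=0$, and Lemma \ref{lem:tsi} applies.

It remains to estimate $\Psi$. The product $\Psi\Psi_n$ is a stochastic exponential of mean one multiplied by $\exp(-\frac18\sum_{k>n}m_k^2)$. Hence $|\Psi-\Psi_n|^2\le4^{-n}$. Next, $\Psi_n$ is a locally Lipschitz function of $\xi_1,\dots,\xi_{n+1}$, and $\nabla\Psi_n=\sum_{k\le n+1}e_k\,\partial_k\Psi_n$ with
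\[
\partial_k\Psi_n=\tfrac12\Psi_n\big(m_k\1_{\{k\le n\}}+(\xi_{k-1}-m_{k-1})\,\partial_km_{k-1}\1_{\{k\ge2\}}\big).
\]
Here $|\partial_km_{k-1}|\le4$, and $\xi_{k-1}-m_{k-1}$ is standard Gaussian under $\Psi_n^2\P$. So $\partial_k\Psi_n$ has norm at most $3$ in $H$. It follows that $\|\nabla\Psi_n\|_{L^2}^2\le9(n+1)$ and $\|\nabla\Psi_n\|^2_{H^1}\le Kn^{1+4\sigma}$. By interpolation, $|\Psi_n|_V^2\le Kn^{1+4\sigma^2}$. For $A=\hat N$ or $A=C$,
\[
(\Psi,(A\wedge\lambda)\Psi)\le2|A^{1/2}\Psi_n|^2+2\lambda4^{-n}.
\]
The choice $n=\lceil\log_4\lambda\rceil$ proves the first point of Theorem \ref{thm:sharp}.

\subsection{The second example}

\paragraph{The system.} We take a family of damped oscillators whose ground states decay to a common level. Let $\varrho$ be the standard Gaussian measure on $\R$ and $\partial$ the derivative in $L^2(\varrho)$. The operator $\hat n=\partial^*\partial$ has eigenvalues $0,1,2,\dots$, and $\partial\partial^*=\hat n+1$. Let $H=\mathbb C\oplus\bigoplus_{k\ge3}L^2(\varrho)$. For $x=(v,(\phi_k))\in H$ put $c_k=\int\phi_k\,\d\varrho$, with $\phi_1=\phi_2=0$ by convention. Set
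\[
\gamma_k=2^{k^2},\qquad\delta_k=2^{-k^3}.
\]
The vector $L_kx$ has the component $2^{-k-1}c_{k+1}$ in $\mathbb C$, the component $\sqrt{\gamma_k}\,\partial\phi_k$ in the summand of index $k$, and no other. On that summand, let $\Hc=\sqrt{\gamma_k}$ and $C=\gamma_k(\hat n+1)$. On $\mathbb C$, let $\Hc=0$ and $C=1$.

Then $G=-\ii\Hc-\frac12\sum_kL_k^*L_k$ vanishes on $\mathbb C$, and on the summand of index $k$ it equals
\[
-\ii\sqrt{\gamma_k}-\tfrac12\gamma_k\hat n-\tfrac124^{-k}\1_{\{\hat n=0\}} .
\]
There, $C^{1/2}\le|G|\le2C$. So $D(C)\subset D(G)\subset V$, and $G$ is bounded from $V$ to $V^*$. Furthermore
\begin{gather*}
2(x,Gx)_V+|Lx|_V^2=-\sum_k\Big(\gamma_k^2|\partial\phi_k|^2+4^{-k}(\gamma_k-1)|c_k|^2\Big)\le0,\\
\sum_k|L_k^*x|^2\le|v|^2+\sum_k\gamma_k|\partial^*\phi_k|^2=|x|_V^2 .
\end{gather*}
Thus our two assumptions hold, and so do Assumptions 2.2 and 2.5 of \cite{Her}.

\paragraph{The linear solution.} Let $X_0=(v_0,(f_k))$, where
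\[
f_k(y)=\alpha_kF(y/\delta_k),\qquad\alpha_{k+1}=2^{k-1}\delta_k\sqrt{\gamma_k}/v_0\quad(k\ge2).
\]
Since $\sum_k(v_0\alpha_k)^2\le2^{-9}$, the intermediate value theorem gives $v_0\in[\frac12,1]$ such that $|X_0|=1$. Note that $\alpha_k=2^{-k^3+O(k^2)}$. Define
\[
\xi_k(t)=\int_0^t\sqrt{\gamma_k}e^{-\gamma_ks/2}\d B^k,\quad\tilde\phi_k(t,y)=f_k\big(\xi_k(t)+e^{-\gamma_kt/2}y\big),\quad\tilde c_k=\int\tilde\phi_k\,\d\varrho .
\]
Recall that $\hat n=-\partial^2+y\partial$. It\^o's formula, after mollifying $f_k$, gives $\d\tilde\phi_k=-\frac12\gamma_k\hat n\tilde\phi_k\d t+\sqrt{\gamma_k}\partial\tilde\phi_k\d B^k$. Let $d_k$ solve $d_k'=\frac124^{-k}(\tilde c_k-d_k)$ with $d_k(0)=0$. Then the components of \eqref{eq:SSE} are solved by
\begin{equation}\label{eq:explicit}
\phi_k(t)=e^{-\ii\sqrt{\gamma_k}t}\big(\tilde\phi_k(t)-d_k(t)\big),\qquad v(t)=v_0+\sum_{k\ge2}2^{-k-1}\int_0^tc_{k+1}\,\d B^k .
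\end{equation}
Since $0\le\tilde\phi_k\le\alpha_k$ and $0\le d_k\le\alpha_k(1\wedge t)$, we have
\begin{equation}\label{eq:bounds}
\sup_y|\phi_k|\le\alpha_k,\qquad|c_k-\tilde c_k|\le2\alpha_k\sqrt{\gamma_k}\,t,\qquad|\phi_k|_V^2\le\gamma_k\alpha_k^2\big(1+4\delta_k^{-2}e^{-\gamma_kt}\big).
\end{equation}
Gaussian integration by parts gives $|(\phi_k,\partial\phi_k)|=\frac12\big|\int y|\phi_k|^2\d\varrho\big|\le\alpha_k^2$.

If only finitely many $f_k$ are kept, the initial vector lies in $V$, and \eqref{eq:explicit} is the process $u$ by uniqueness for \eqref{eq:damped}. Remove the truncation, using the $L^2$ continuity of $u$ in the initial vector and Lemma \ref{lem:tools}(1). We find $u=(v,(\phi_k))$ and
\begin{equation}\label{eq:zeta}
\tfrac12\zeta_k=Za_k=2^{-k-1}\Re(\bar vc_{k+1})+\sqrt{\gamma_k}\,(\phi_k,\partial\phi_k).
\end{equation}

The last bound in \eqref{eq:bounds} is summable in $k$, uniformly for $t\ge\eps$. So on $[\eps,T]$ the paths of $u$ are bounded in $V$ and $u$ solves \eqref{eq:SSE}. By \eqref{eq:Y}, every generalized solution solves \eqref{eq:SNLS} on $[\eps,T]$, and $a=(X,LX)$ for $t>0$. For $0<s<\frac12$ and all $t\ge0$,
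\[
|C^s\phi_k|\le|\phi_k|^{1-2s}|\phi_k|_V^{2s}\le2^{-(1-2s)k^3+O(k^2)} .
\]
Thus $X_0\in D(C^s)$, and the paths of $X$ are bounded in $D(C^s)$, for every $s<\frac12$. By interpolation they are continuous in these spaces.

\paragraph{Loss of information.} Let $g_k=\delta_k^{-1}\sqrt{\gamma_k}e^{-\gamma_kt/2}$ on $E_k=[0,T]\times\{k\}$, so that $\vartheta_k=\xi_k(T)/\delta_k$. Let $\nu_k$ be the measure $\frac12\gamma_ke^{-\gamma_kt/2}\d t$ on $[0,T]$. By \eqref{eq:zeta} and the choice of $\alpha_{k+1}$, for $k\ge3$,
\[
\vartheta_k-\omega_k=\frac4{\delta_k\sqrt{\gamma_k}}\int a_k\,\d\nu_k=\int\Big[\Re\Big(\frac{\bar v}{v_0Z}\,\frac{c_{k+1}}{\alpha_{k+1}}\Big)+\frac{4(\phi_k,\partial\phi_k)}{\delta_kZ}\Big]\d\nu_k .
\]
We compare the right side with $F(\vartheta_{k+1})$ in five steps. Below, $K'$ is random, independent of $k$, and finite $\Q$-almost surely.
\begin{enumerate}
\item The second term contributes at most $K'\alpha_k^2/\delta_k=K'2^{-k^3+O(k^2)}$.
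\item By \eqref{eq:explicit} and \eqref{eq:zeta}, the integrands of the martingales $v$ and $Z$ have bounded paths. So $v$ and $Z$ are $\frac13$-H\"older, and $|\bar v/(v_0Z)-1|\le K't^{1/3}$. Replacing this factor by $1$ costs at most $K'\gamma_k^{-1/3}$.
\item By \eqref{eq:bounds}, replacing $c_{k+1}$ by $\tilde c_{k+1}$ costs at most $4\sqrt{\gamma_{k+1}}/\gamma_k$.
\item Under $\P$ we have $\E|\xi_{k+1}(T)-\xi_{k+1}(t)|\le e^{-\gamma_{k+1}t/2}$. Hence
\[
\E\Big|\frac{\tilde c_{k+1}(t)}{\alpha_{k+1}}-F(\vartheta_{k+1})\Big|\le1\wedge\frac{4e^{-\gamma_{k+1}t/2}}{\delta_{k+1}} .
\]
So replacing $\tilde c_{k+1}/\alpha_{k+1}$ by $F(\vartheta_{k+1})$ has a cost whose $\P$-expectation is at most $\frac{\gamma_k}{\gamma_{k+1}}\big(1+\log\frac4{\delta_{k+1}}\big)=O(k^34^{-k})$.
\item The mass of $\nu_k$ differs from $1$ by $e^{-\gamma_kT/2}$.
\end{enumerate}
Each of these bounds remains summable after multiplication by $2^k$. Since $\Q\ll\P$, \eqref{eq:rec} holds. As $B$ is determined by $(X,W)$, Lemma \ref{lem:tsi} shows that $X$ is not a function of $W$. For the same reason, the two solutions given by Lemma \ref{lem:tools}(3) have different components $X$. This is true for every horizon $T$.

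Finally, let $X$ be any process as in the second point of Theorem \ref{thm:sharp}. For almost every $\eps<T/2$ we have $X(\eps)\in V$ almost surely. By Theorem \ref{thm:energy} with horizon $T/2$, given $X(\eps)=y$, the pair $(X(\eps+\cdot),W(\eps+\cdot)-W(\eps))$ has the law of $(\mathsf X^y,w^y)$ under $\Q^y$. Let $\eps\to0$ and use \eqref{eq:TV}. On $[0,T/2]$, the pair $(X,W)$ has the same law as for a generalized solution. Hence $X$ is not adapted to the filtration of $W$, and the proof is complete.

\appendix

\section{Probabilistic tools}\label{app:tools}

\begin{lemma}\label{lem:ito}
Let Assumption \ref{a:std} hold. Given $z(0)$, $f$ and $g$, equation \eqref{eq:mild} has a unique solution, given by the variation of constants formula, and $Lz$ exists. For two such processes,
\begin{equation}\label{eq:ito}
\d(z,z')=\big[-(Lz,Lz')+(f,z')+(z,f')+(g,g')\big]\d t+\big[(g,z')+(z,g')\big]\cdot\d W .
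\end{equation}
If $f=0$ and the right side below is finite, then
\begin{equation}\label{eq:energyid}
\Eb|z(T)|^2+\Eb\int_0^T|Lz|^2\d t=\Eb|z(0)|^2+\Eb\int_0^T|g|^2\d t .
\end{equation}
In that case $\Eb|z|^2_{C_TH}$ is at most $K$ times the right side, and \eqref{eq:defL} holds in $L^2(\Pb)$.
\end{lemma}

\begin{proof}
For a contraction semigroup, the variation of constants formula defines a continuous solution, which satisfies the stated maximal inequality \cite[Chapter 6]{DZ}. Now let $z$ be any solution. Since $J_n=n(1-G)(n-G)^{-1}J_1$, we have $\d J_nz=(GJ_nz+J_nf)\d t+J_ng\cdot\d W$. Put $A=J_n-J_m$. By It\^o's formula and \eqref{eq:diss},
\[
\d|Az|^2+|LAz|^2\d t=\big[2(Az,Af)+|Ag|^2\big]\d t+2(Az,Ag)\cdot\d W .
\]
As $n,m\to\infty$, $A\to0$ strongly and boundedly. So after integration over $[0,T]$, all the terms other than $\int|LAz|^2\d t$ tend to $0$ in probability, and so does this one. Thus $Lz$ exists. Formula \eqref{eq:ito} is the limit of It\^o's formula for $(J_nz,J_nz')$, and it implies uniqueness. In the square integrable case, the maximal inequality shows that the stochastic integral in \eqref{eq:ito} is a martingale, which gives \eqref{eq:energyid}. The last claim is \eqref{eq:energyid} applied to $J_nz-z$.
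\end{proof}

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item A continuous martingale $M$ with $M(0)=0$ satisfies $\Pb(\langle M\rangle_T>\eta^2)\le2\Eb|M(T)|/\eta$.
\item If $\beta$ is progressively measurable with paths in $L^2_Tl^2$, the total variation distance between the laws of $W+\int\beta\,\d t$ and $W$ is at most $\Pb(\int_0^T|\beta|^2\d t\ge\eta)+\sqrt\eta$.
\item Let $B$ be a continuous adapted $\R^{\mathbb N}$-valued process on a stochastic basis. Some stochastic basis carries two adapted processes, conditionally independent given $(X_0,W)$, each having the same joint law with $(X_0,W)$ as $B$. They coincide almost surely if and only if $B=\Phi(X_0,W)$ for a Borel map $\Phi$. In that case $\Phi(X_0,W)$ is adapted to the completed filtration of $(X_0,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\tau$ be the first time at which $|M|=\eta$, or $T$. Then $\Pb(\tau<T)\le\Eb|M(T)|/\eta$ and $\Eb\langle M\rangle_\tau=\Eb M(\tau)^2\le\eta\Eb|M(T)|$. For (2), set $\beta$ to zero once $\int|\beta|^2\d t$ reaches $\eta$. Girsanov's theorem gives a probability under which the modified process is Brownian, and the entropy of $\Pb$ relative to it is at most $\eta/2$. Apply Pinsker's inequality. Point (3) is the Yamada--Watanabe construction; see \cite{Kur} for this generality.
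\end{proof}

\section{Comparison with earlier hypotheses}\label{app:hyp}

After replacing $C$ by $1+C$, the hypotheses of \cite[Theorem 4.3]{CF} give (a) below. Assumption 2.2 and Proposition 3.1 of \cite{Her} give (b).
\begin{enumerate}
\item[(a)] Assumption \ref{a:std} holds, $D(G)$ is a dense subspace of $V$, $|Lx|\le|x|_V$ on $D(G)$, and \eqref{eq:CF} holds on $D(G^2)$.
\item[(b)] $G:V\to V^*$ and $L:V\to l^2(H)$ are bounded, $2\langle x,Gx\rangle_{V,V^*}+|Lx|^2=0$ on $V$, and \eqref{eq:CF} holds on $D(C^{3/2})$.
\end{enumerate}

\begin{proposition}
Each of {\rm(a)} and {\rm(b)} implies Assumptions \ref{a:std} and \ref{a:ref}. In case {\rm(b)}, the generator is the closure in $H$ of the restriction of $G$ to $\{x\in V:Gx\in V\}$, and the solution in the first point of Theorem \ref{thm:energy} is the unique variational solution with paths in $C_TH\cap L^2_TV$.
\end{proposition}

\begin{proof}
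Let $\nu>K_C$ and $f\in V$. We claim that there is $x\in V$ with
\begin{equation}\label{eq:res}
\nu x-Gx=f,\qquad(2\nu-K_C)|x|_V^2+|Lx|_V^2\le2(x,f)_V .
\end{equation}
In case (a), for $f\in D(G)$ this is \eqref{eq:CF} at $x=(\nu-G)^{-1}f$. It extends to $f\in V$ by density.

In case (b), let $R_n=n(n+C)^{-1}$, as in \cite{FM,Her}. The operator $G_n=R_nGR_n$ is bounded on $V$, and $2(x,G_nx)_V+|LR_nx|_V^2\le K_C|x|_V^2$. By the Lax--Milgram lemma, $\nu x_n-G_nx_n=f$ has a solution in $V$, and
\[
(2\nu-K_C)|x_n|_V^2+|LR_nx_n|_V^2\le2(x_n,f)_V .
\]
Along a subsequence, $x_n$ and $R_nx_n$ converge weakly in $V$ to the same $x$. Then $G_nx_n\to Gx$ weakly in $V^*$, and \eqref{eq:res} follows by lower semicontinuity.

In both cases $\nu-G$ is injective, because $G$ is dissipative for the scalar product of $H$. So every $x\in D_V:=\{x\in V:Gx\in V\}$ arises in \eqref{eq:res}, which proves \eqref{eq:CF} on $D_V$. By the Lumer--Phillips theorem, the restriction of $G$ to $D_V$ generates a strongly continuous semigroup on $V$. In case (a) this is the restriction of $(P_t)$, since the resolvents agree, and $L$ extends to $V$ by density.

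In case (b) this semigroup contracts the norm of $H$. So it extends to a contraction semigroup on $H$, whose generator has $D_V$ as a core. By \eqref{eq:diss} on $D_V$, the operator $L$ extends to the domain of this generator, and \eqref{eq:diss} persists. If $x\in V$ lies in this domain, then $J_nx\in D_V$ tends to $x$ both in $V$ and in the graph norm, so the two definitions of $Lx$ agree.

A regular solution with paths in $L^2_TV$ is variational: let $n\to\infty$ in the equation for $J_nX$. Finally, variational solutions satisfy \eqref{eq:ito}, by It\^o's formula in the triple $V\subset H\subset V^*$ \cite[Proposition A.2]{Her}. This is all that the proof of the first point of Theorem \ref{thm:main} uses, so they are unique.
\end{proof}

\end{document}
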